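# Dévissage for the cyclic homology of Hopf algebras and Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jara and Ştefan expressed the relative cyclic homology of an $H$-Galois extension $B\subset A$ as Hopf-cyclic homology. They computed the latter for certain coefficients induced from a cocommutative Hopf subalgebra. We treat absolute cyclic homology over an arbitrary base $B$, arbitrary coefficients, and non-cocommutative Hopf algebras. Our main theorem reduces both computations, for a filtered Hopf algebra of finite homological dimensions, to the bottom term of the filtration. As an application, in characteristic zero the map $HP_*(B)\to HP_*(B\#U(\mathfrak g))$ is bijective for every $U(\mathfrak g)$-module algebra $B$ if and only if $\dim\mathfrak g<\infty$.

## 1. Background and results

### Conventions

We work over a field $k$. Algebras are unital, and Hopf algebras have bijective antipode $S$. We write $\Delta h=h_1\otimes h_2$ and $\rho(m)=m_0\otimes m_1$. Connes' periodicity operator is denoted by $u$.

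An *aYD module* over $H$ is a left module and right comodule $M$ with
$$\rho(hm)=h_2m_0\otimes h_3m_1S(h_1).$$
It is *stable* (SAYD) if $\sigma(m):=m_1m_0$ equals $m$ for all $m$. These are the crossed and modular crossed modules of [JS], introduced independently in [HKRS]. For stable $M$, we write $HC_*(H,M)$ for the cyclic homology defined in [JS] and recalled in §2.

A right comodule algebra $A$ with coinvariants $B$ is *$H$-Galois* if
$$\mathrm{can}:A\otimes_BA\to A\otimes H,\qquad a\otimes y\mapsto ay_0\otimes y_1,$$
is bijective. Smash products $B\#H$ are faithfully flat Galois extensions of $B$.

### Previous results

The two main theorems of Jara and Ştefan are the following.

* **[JS, Theorem 3.7].** For an $H$-Galois extension, the $B$-relative cyclic homology $HC_*(A/B)$ is $HC_*(H,A/[A,B])$. This gives $HC_*(A)$ when $B$ is separable.
* **[JS, Theorem 5.11].** Let $\operatorname{char}k=0$, and let $H$ be flat over a pointed cocommutative Hopf subalgebra $K$. Let $M=\bigoplus M_x$ be an SAYD $K$-module, where $K$ coacts on $M_x$ through a central group-like $x$. Then $HC_*(H,H\otimes_KM)$ is an explicit sum of Tor groups over the algebras $K/(1-x)$.

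For $H=U(\mathfrak g)$, [JS, §6] also gives a spectral sequence for arbitrary coefficients. Rangipour and Sütlü [RS] computed the cyclically dual periodic theory for $U(\mathfrak g)$.

For non-separable $B$, Ştefan [St] constructed a spectral sequence for the Hochschild homology of a flat Galois extension. Spectral sequences for $HC_*(A)$ are known for group crossed products [GJ], smash products [AK], and Hopf crossed products [CGG].

Block [Bl] proved that a filtered algebra in characteristic zero satisfies $HP_*(F_0A)\cong HP_*(A)$, provided $HH_n(\operatorname{gr}A)=0$ for large $n$. For $A=B\#U(\mathfrak g)$, this hypothesis already fails when $B=k[y]/(y^2)$. Crossed products by one locally nilpotent derivation are treated in [AK]. The analytic counterpart of our application is the Thom isomorphism of [ENN].

### New results

The first theorem removes separability without assuming that $A$ is a crossed product.

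**Theorem 1.** *Let $B\subset A$ be $H$-Galois, with $A$ flat as a right $B$-module. Then each Hochschild homology group $H_q(B,A)$ is an SAYD module, and there is a first quadrant spectral sequence*
$$E^2_{pq}=HC_p\bigl(H,H_q(B,A)\bigr)\Longrightarrow HC_{p+q}(A).$$
*Its bottom row is $HC_*(H,A/[A,B])=HC_*(A/B)$.*

For the main theorem, suppose that $H=\bigcup_{n\ge0}F_nH$ is an increasing Hopf filtration:
$$F_iH\cdot F_jH\subset F_{i+j}H,\qquad \Delta F_nH\subset\sum_iF_iH\otimes F_{n-i}H,\qquad S(F_nH)=F_nH.$$
Here $K=F_0H$ is a Hopf subalgebra. The basic example is the coradical filtration of a pointed Hopf algebra. For a comodule $M$, put
$$\Gamma M=\rho^{-1}(M\otimes K).$$
This functor is left exact. For integers $d\geq0$ and $e\ge1$, consider two conditions on $H$ alone:

* **(D)** $\operatorname{Tor}^{\operatorname{gr}H}_i(k,-)=0$ for $i>d$.
* **(E)** $R^i\Gamma=0$ on $H$-comodules for $i>e$.

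**Theorem 2 (dévissage).** *Assume $\operatorname{char}k=0$ and (D).*

*(a) For every SAYD $H$-module $M$, the $R^q\Gamma M$ are SAYD $K$-modules. There is a convergent spectral sequence with*
$$E^2_{p,-q}=HC_p(K,R^q\Gamma M)$$
*whose abutment in each total degree $n=p-q\ge d$ is $HC_n(H,M)$. If $M$ is injective as a comodule, then $HC_n(H,M)\cong HC_n(K,\Gamma M)$ for $n\ge d$.*

*(b) Assume also (E). Let $B\subset A$ be any faithfully flat $H$-Galois extension, and put $A_K=\Gamma A$. Let $HC_*(A:A_K)$ be the third term in the long exact sequence of the inclusion $A_K\subset A$. Then*
$$u^r=0\quad\text{on }HC_*(A:A_K),\qquad r=\left\lfloor\frac{d+e}{2}\right\rfloor .$$
*In particular, $HP_*(A_K)\to HP_*(A)$ is an isomorphism.*

Part (b) places no condition on the algebra $B$.

When $K=kG$, part (a) extends the Burghelea-type formula of [JS] to coefficients that are neither induced nor cosemisimple. Put $V_x^q=\operatorname{Ext}^q_{H\text{-comod}}(kx,M)$ and $\bar G_x=C_G(x)/\langle x\rangle$. Then [JS, Corollary 5.13] gives
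$$E^2_{p,-q}=\bigoplus_{\substack{[x]\\ \operatorname{ord}x<\infty}}\bigoplus_{i\ge0}H_{p-2i}(\bar G_x,V^q_x)\ \oplus\bigoplus_{\substack{[x]\\ \operatorname{ord}x=\infty}}H_p(\bar G_x,V^q_x),$$
where $[x]$ runs over conjugacy classes.

Section 6 verifies (D) and (E) for several classes, including generic quantized enveloping algebras. For ordinary enveloping algebras the result is optimal.

**Corollary 3.** *Let $\operatorname{char}k=0$ and let $\mathfrak g\neq0$ be a Lie algebra.*

*(a) If $\dim\mathfrak g=N<\infty$, every faithfully flat $U(\mathfrak g)$-Galois extension $B\subset A$ satisfies $u^NHC_*(A:B)=0$ and $HP_*(B)\cong HP_*(A)$. For abelian $\mathfrak g$, the exponent $N$ cannot be lowered.*

*(b) If $\dim\mathfrak g=\infty$, there is a commutative module algebra $B$ with $HP_0(B)\ne0$ and $HC_*(B\#U(\mathfrak g))=0$.*

Theorem 2 needs (D), and part (a) concerns only degrees $n\geq d$. Our last theorem has neither restriction. It contains [JS, Theorem 5.11], drops pointedness and characteristic zero, and weakens cocommutativity to quasitriangularity.

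Let $(K,\mathcal R)$ be quasitriangular, and let $x$ be a group-like element with $S^2(h)=x^{-1}hx$. For a $K$-module $M$, let $M_x$ denote $M$ with the coaction $\rho(m)=\mathcal R^2m\otimes\mathcal R^1x$. The element $v=\mathcal R^1x\mathcal R^2$ is central (§7). Let $\Lambda=K\oplus K\eta$ be the Koszul dg algebra in which $\eta$ commutes with $K$, $|\eta|=1$, $\eta^2=0$ and $\partial\eta=1-v$. Put $\bar K=K/(1-v)$.

**Theorem 4.** *Suppose $v$ acts as the identity on $M$. Then $M_x$ is SAYD. For every Hopf algebra $H$ that contains $K$ as a Hopf subalgebra and is flat as a right $K$-module,*
$$HC_*(H,H\otimes_KM_x)\cong\operatorname{Tor}^\Lambda_*(k,M).$$
*This equals $\operatorname{Tor}_*^{\bar K}(k,M)$ if $1-v$ is not a zero divisor. It equals $\bigoplus_{i\ge0}\operatorname{Tor}^{\bar K}_{*-2i}(k,M)$ if $v$ has finite order invertible in $k$.*

The proofs use the parachain complexes of Getzler and Jones [GJ], the module version of Shapiro's mixed aYD contramodules [Sh1, Sh2], and Block's strategy of combining a filtration with Goodwillie's vanishing theorem [Go]. The additional idea in Theorem 2(b) is to truncate the coefficient complex and resolve the truncation by injective comodules. Block's argument applies to the truncation, and (E) bounds the error uniformly in the degree.

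## 2. Mixed coefficients

For a $\mathbb Z$-graded mixed complex $(C,\mathsf b,\mathsf B)$, let $HC_*(C)$ be the homology of $\bigoplus_{i\ge0}u^{-i}C$ with differential $\mathsf b+u\mathsf B$. Here $|u|=-2$, and $u$ kills $u^0C$. All totalizations are direct sums. Filtering by $i$ shows that $HC$ preserves quasi-isomorphisms, also for unbounded complexes.

For an aYD module $M$, put $Z_n(H,M)=H^{\otimes(n+1)}\otimes_HM$, using the diagonal right action. The face $\delta_i$ applies $\varepsilon$ to $h^i$, the degeneracy $s_i$ applies $\Delta$ to $h^i$, and
$$\tau\bigl((h^0,\dots,h^n)\otimes m\bigr)=(h^nm_1,h^0,\dots,h^{n-1})\otimes m_0 .$$
We use the following facts from [JS, §§2–4].

* Setting $h^n=1$ identifies $H^{\otimes n}\otimes M$ with $Z_n(H,M)$.
* The simplicial homology of $Z(H,M)$ is $\operatorname{Tor}^H_*(k,M)$.
* The map $\sigma$ is a natural aYD endomorphism. It is invertible, with inverse $m\mapsto S^{-1}(m_1)m_0$.
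* The operators above satisfy the paracyclic identities, and $\tau^{n+1}=\mathrm{id}\otimes\sigma$. This is the computation in the proof of [JS, Theorem 4.13].

The normalized complex of a paracyclic module carries operators with $\mathsf b^2=\mathsf B^2=0$ and $\mathsf{bB}+\mathsf{Bb}=1-\tau^{n+1}$ [GJ]. Thus $\mathsf{bB}+\mathsf{Bb}=1-\sigma$ on the normalized complex $\bar Z(H,M)$. For stable $M$, the cyclic homology of $\bar Z(H,M)$ is $HC_*(H,M)$.

A *mixed aYD complex* is a $\mathbb Z$-graded aYD module $X$ with aYD morphisms $\partial$ and $\beta$, of degrees $-1$ and $1$, such that
$$\partial^2=\beta^2=0,\qquad\partial\beta+\beta\partial=\sigma-1.$$
These form an abelian category that is closed under cones. The homology modules $H_q(X)=H_q(X,\partial)$ are stable. The space
$$C(H,X)=\bigoplus_{p,q}\bar Z_p(H,X_q),$$
with operators $\mathsf b+(-1)^p\partial$ and $\mathsf B+(-1)^p\beta$, is an ordinary mixed complex. Write $HC_*(H,X)$ for its cyclic homology. The functor $C(H,-)$ is exact, and filtering by $p$ shows that it preserves quasi-isomorphisms.

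**Lemma 2.1.** *If $X$ is bounded above or below, there is a convergent spectral sequence*
$$E^2_{pq}=HC_p(H,H_q(X))\Longrightarrow HC_{p+q}(H,X).$$
*For any $X$, if $H_q(X)=0$ for $q\le s$, then $HC_n(H,X)=0$ for $n\le s$.*

*Proof.* The truncations $X_{\ge q}=(\cdots\to X_{q+1}\to\ker\partial|_{X_q})$ are stable under $\beta$. The projection from $X_{\ge q}/X_{\ge q+1}$ to $H_q(X)$, placed in degree $q$, is a quasi-isomorphism of mixed aYD complexes. In each degree, the resulting filtration of the cyclic complex is exhaustive and vanishes for large $q$. Its spectral sequence, renumbered as usual, is the one stated. For the last assertion, replace $X$ by $X_{\ge s+1}$. ∎

**Lemma 2.2.** *If $X_q=0$ for $q>m$, there is a quasi-isomorphism of mixed aYD complexes $X\to J$ such that $J_q=0$ for $q>m$ and each $J_q$ is an injective comodule.*

*Proof.* For an aYD module $M$, the cofree comodule $IM=M\otimes H$ is an aYD module under
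$$h(m\otimes y)=h_2m\otimes h_3yS(h_1).$$
The coaction $\rho:M\to IM$ is an injective aYD morphism. Put $E_q=IX_q\oplus IX_{q+1}$, with
$$\partial(y,y')=(\partial y,(\sigma-1)y-\partial y'),\qquad\beta(y,y')=(y',0).$$
Here $\sigma$ is the automorphism of the aYD module $IX_q$. Direct substitution shows that $E$ is a mixed aYD complex and that $y\mapsto(\rho y,\rho\beta y)$ embeds $X$ in $E$.

Repeating this with successive cokernels gives an exact sequence $0\to X\to E^0\to E^1\to\cdots$ of complexes vanishing above degree $m$. Let $J_q=\bigoplus_iE^i_{q+i}$, which is a finite sum. Give $J$ the total differential, multiplying $\partial$ and $\beta$ on $E^i$ by $(-1)^i$. Then $X\to J$ is a quasi-isomorphism. ∎

## 3. The coefficient complex of a comodule algebra

For a comodule $V$, let $TV=H\otimes V$, with $H$ acting on the first factor and
$$\rho(h\otimes v)=h_2\otimes v_0\otimes h_3v_1S(h_1).$$
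This is the free aYD module on $V$: a colinear map from $V$ to an aYD module extends uniquely to an aYD morphism on $TV$.

The map $V\otimes W\to T(W\otimes V)$, $v\otimes w\mapsto v_1\otimes w\otimes v_0$, is colinear, because
$$v_3\otimes w_0\otimes v_0\otimes v_4w_1v_1S(v_2)=v_1\otimes w_0\otimes v_0\otimes v_2w_1 .$$
It therefore induces an aYD isomorphism $T(V\otimes W)\to T(W\otimes V)$, with inverse $h\otimes w\otimes v\mapsto hS^{-1}(v_1)\otimes v_0\otimes w$.

Let $A$ be a comodule algebra. On $T(A^{\otimes(q+1)})$ we obtain the aYD automorphism
$$t(h\otimes a^0\otimes\dots\otimes a^q)=hS^{-1}(a^q_1)\otimes a^q_0\otimes a^0\otimes\dots\otimes a^{q-1}.$$
For $i<q$, let $\delta_i$ multiply $a^i$ and $a^{i+1}$. Put $\delta_q=\delta_0t$, and let the degeneracies insert $1$. This is the Hochschild simplicial module of $A$ with coefficients in the bimodule $H\otimes A$, where
$$a\cdot(h\otimes y)\cdot a'=hS^{-1}(a_1)\otimes a_0ya'.\tag{1}$$

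The operator $t$ makes it paracyclic. The identity $\delta_0t^2=t\delta_{q-1}$ holds because $S^{-1}$ reverses products, and the other identities are immediate. Iterating $t^{-1}$ gives $t^{-(q+1)}=\sigma$.

Consequently the normalized complex
$$X(A)_q=T\bigl(A\otimes(A/k)^{\otimes q}\bigr),\qquad\partial=\mathsf b,\quad\beta=\sigma\mathsf B,$$
is a mixed aYD complex.

**Lemma 3.1.** *There is a quasi-isomorphism of mixed complexes from $C(H,X(A))$ to the normalized mixed complex $C(A)$ of $A$. It is natural in the pair $(H,A)$.*

*Proof.* We have $k\otimes_HX(A)=C(A)$, and $\sigma$ induces the identity on this quotient. Map $\bar Z_0(H,X(A))=X(A)$ onto it, and send $\bar Z_p$ to zero for $p>0$. This commutes with both operators. It is a quasi-isomorphism because each $X(A)_q$ is a free $H$-module. ∎

**Lemma 3.2.** *Let $B\subset A$ be Galois, with $A$ flat as a right $B$-module. Let $C(B,A)$ be the normalized Hochschild complex of $B$ with coefficients in $A$. Then*
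$$j:C(B,A)\to X(A),\qquad c\mapsto1\otimes c,$$
*is a colinear quasi-isomorphism.*

*Proof.* Colinearity is clear. The map $a\otimes y\mapsto S^{-1}(a_1)\otimes a_0y$ is a bimodule map from $A\otimes_BA$ to the bimodule (1). Its composite with the bijection $h\otimes y\mapsto y_0\otimes hy_1$ is $\mathrm{can}$, so it is bijective.

Thus $H_*(j)$ is the case $W=A$ of the natural map
$$H_*(B,W)\to H_*(A,A\otimes_BW)$$
for $(B,A)$-bimodules $W$. By flatness, both sides are homological $\delta$-functors of $W$. They agree in degree zero and vanish in positive degrees on free bimodules. Hence the map is an isomorphism. ∎

**Proof of Theorem 1.** Apply Lemma 2.1 to $X(A)$ and use Lemmas 3.1 and 3.2.

It remains to identify the structure on $H_0(B,A)=A/[A,B]$. Its coaction is induced from $A$. By (1), its action satisfies $a_1\cdot\overline{ya_0}=\overline{ay}$. This relation determines the action, because $\mathrm{can}$ is onto. The action used in [JS, §2] satisfies the same relation, so the two agree. ∎

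## 4. Vanishing in positive weight

In this section, $\operatorname{char}k=0$ and $L=\bigoplus_{w\ge0}L(w)$ is a graded Hopf algebra. We call this grading the *weight*. Put $K=L(0)$, and let $\pi:L\to K$ be the projection.

Left multiplication and the coaction $(\pi\otimes\mathrm{id})\Delta$ make $L$ a left Hopf module over $K$. It is therefore cofree, and the cotensor product $-\,\square_KL$ is exact.

Let $V=\bigoplus_{w\ge0}V(w)$ be a graded $L$-comodule, with projection $p:V\to V(0)$. Call $V$ *coinduced* if the colinear map
$$V\to V(0)\,\square_KL,\qquad m\mapsto p(m_0)\otimes m_1,$$
is bijective.

**Proposition 4.1.** *If $V$ is a coinduced graded SAYD module, then $u=0$ on $HC_*(L,V)(w)$ for each $w>0$.*

*Proof.* **Step 1: another model for $Z(L,V)$.** Give $L^{\otimes(n+1)}$ the diagonal left coaction. Define
$$\Phi:Z_n(L,V)\to V\,\square_L\,L^{\otimes(n+1)}$$
by sending $(h^0,\dots,h^n)\otimes m$ to
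$$h^n_2m_0\otimes h^n_3m_1S(h^0_1)\otimes h^0_2S(h^1_1)\otimes\dots\otimes h^{n-1}_2S(h^n_1).$$
For $n=0$ this is $\rho(h^0m)$.

If $g\in L$ acts diagonally on the $h^i$, its inner Sweedler components cancel in adjacent pairs. The remaining three give $g_2m_0\otimes g_3m_1S(g_1)=\rho(gm)$. So $\Phi$ is well defined on the tensor product over $L$. To see that it lands in the cotensor product, take $h^n=1$. The product of the first Sweedler components of the $n+1$ factors from $L$ then telescopes to $m_1$.

Write elements of the target as sums of tensors $m\otimes a^0\otimes\dots\otimes a^n$. Applying $\varepsilon$ to $a^0$ is injective on the cotensor product, with left inverse
$$m\otimes a^1\otimes\dots\otimes a^n\mapsto m_0\otimes m_1S(a^1_1\cdots a^n_1)\otimes a^1_2\otimes\dots\otimes a^n_2.$$
In the coordinates $h^n=1$, the composite of $\Phi$ with this injection is
$$h^0\otimes\dots\otimes h^{n-1}\otimes m\mapsto m\otimes h^0S(h^1_1)\otimes h^1_2S(h^2_1)\otimes\dots\otimes h^{n-1}_2.$$
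Up to moving $m$, this is a composite of the bijections $y\otimes z\mapsto yS(z_1)\otimes z_2$. Hence $\Phi$ is bijective.

By the antipode axiom, $\Phi$ turns $\delta_i$ for $i<n$ into multiplication of $a^i$ and $a^{i+1}$. It turns $\tau$ into
$$t(m\otimes a^0\otimes\dots\otimes a^n)=a^n_1m\otimes a^n_2\otimes a^0\otimes\dots\otimes a^{n-1}.$$
Indeed, for $n\geq1$ both $\Phi\tau$ and $t\Phi$ send $(h^0,\dots,h^n)\otimes m$ to
$$h^{n-1}_2m_0\otimes h^{n-1}_3S(h^n_1)\otimes h^n_2m_1S(h^0_1)\otimes h^0_2S(h^1_1)\otimes\dots\otimes h^{n-2}_2S(h^{n-1}_1).$$
For $n=0$, both $\tau$ and $t$ are the identity, by stability.

**Step 2: a multigrading.** Since $V$ is coinduced, $p\otimes\mathrm{id}$ identifies the target of $\Phi$ with
$$V(0)\,\square_K\,L^{\otimes(n+1)}=\bigoplus_{w_0,\dots,w_n}V(0)\,\square_K\bigl(L(w_0)\otimes\dots\otimes L(w_n)\bigr).$$
The total weight is $w=\sum w_i$. We have $p(am)=\pi(a)p(m)$, and $(\pi\otimes\mathrm{id})\Delta$ maps $L(w_n)$ into $K\otimes L(w_n)$. So $t$ rotates the tuple $(w_0,\dots,w_n)$. For $i<n$, the face $\delta_i$ adds the entries $w_i$ and $w_{i+1}$.

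**Step 3: Goodwillie's argument.** We work with unnormalized chains. Let $D_i$ be multiplication by $w_i$, and put
$$\lambda=(-1)^nt,\qquad\nu=\sum_{i=0}^n\lambda^i,\qquad\mathsf b'=\sum_{i<n}(-1)^i\delta_i.$$
Then $\mathsf b=\mathsf b'+\delta_0\lambda$ and $\mathsf b'\nu=\nu\mathsf b$. Step 2 gives
$$\lambda D_0=D_1\lambda,\qquad D_0\delta_0=\delta_0(D_0+D_1),\qquad D_0\delta_i=\delta_iD_0\quad(0<i<n).$$
Hence $\mathsf bD_0=D_0\mathsf b'-\delta_0D_1(1-\lambda)$, and so
$$\mathsf b\,D_0\nu=D_0\nu\,\mathsf b.$$
Moreover, $D_0\nu$ kills $\operatorname{im}(1-\lambda)$, and it is congruent to $\sum_iD_i=w$ modulo that image.

In weight $w>0$, therefore, $w^{-1}D_0\nu$ is a chain section of the projection from the Hochschild complex to Connes' complex $Z/(1-\lambda)$. In characteristic zero, Connes' complex computes cyclic homology [Lo, §2.1]. Thus $HH_*\to HC_*$ is onto in weight $w$, and Connes' exact sequence gives $u=0$. ∎

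**Corollary 4.2.** *If in addition $\operatorname{Tor}^L_i(k,-)=0$ for $i>d$, then $HC_n(L,V)(w)=0$ for $n\ge d$ and $w>0$.*

*Proof.* Use the exact sequence $HC_{n+2}\xrightarrow{u}HC_n\to\operatorname{Tor}^L_{n+1}(k,V)=0$. ∎

## 5. Proof of Theorem 2

Assume $\operatorname{char}k=0$ and (D), and put $L=\operatorname{gr}H$.

### The weight filtration

Filter any comodule $M$ by $F_wM=\rho^{-1}(M\otimes F_wH)$. This filtration is functorial and exhaustive, with $F_0M=\Gamma M$.

Choose a basis $(h_\alpha)$ of $H$ adapted to its filtration, and write $\rho(m)=\sum m_\alpha\otimes h_\alpha$. For $m\in F_wM$, coassociativity gives $m_\alpha\in F_{w-\deg h_\alpha}M$. So the coaction is a filtered map. If $M$ is aYD, the compatibility formula also gives $F_iH\cdot F_wM\subset F_{i+w}M$. Thus $\operatorname{gr}M$ is a graded aYD $L$-module, and $\Gamma M$ is an aYD $K$-module.

Give $Z_n(H,M)\cong H^{\otimes n}\otimes M$ the tensor product filtration. The paracyclic operators are composites of structure maps of $H$ and $M$, all of which are filtered. Therefore
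$$F_0Z(H,M)=Z(K,\Gamma M),\qquad\operatorname{gr}Z(H,M)=Z(L,\operatorname{gr}M).\tag{2}$$
The same holds for $\bar Z$, because normalization is given by an idempotent built from faces and degeneracies.

If $M$ is an injective comodule, then $\operatorname{gr}M$ is coinduced. This is clear for $M=H$, where the two filtrations agree, and the property passes to direct sums and direct summands.

For a mixed aYD complex $X$, define the mixed complex
$$Q(X)=C(H,X)\big/C(K,\Gamma X).$$

**Proposition 5.1.** *Let $J$ be a mixed aYD complex whose terms are injective comodules, with $J_q=0$ for $q>m$. Then $HC_n(Q(J))=0$ for $n\ge m+d$.*

*Proof.* By (2), $Q(J)$ has an exhaustive increasing filtration with quotients $C(L,\operatorname{gr}J)(w)$ for $w\ge1$.

We have $\operatorname{gr}J\cong\Gamma J\,\square_KL$, and $-\,\square_KL$ is exact. So every $H_q(\operatorname{gr}J)$ is a coinduced graded SAYD module.

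Apply Lemma 2.1 in weight $w$. Its $E^2_{pq}$ vanishes for $q>m$, and also for $p\ge d$ by Corollary 4.2. Each quotient therefore has zero cyclic homology in degrees at least $m+d$. Induction on $w$ and passage to the union complete the proof. ∎

**Proof of Theorem 2(a).** Choose $M\to J$ as in Lemma 2.2, with $m=0$. This is an injective resolution of the comodule $M$. Hence $\Gamma J$ is a mixed aYD complex over $K$ with $H_{-q}(\Gamma J)=R^q\Gamma M$.

By Proposition 5.1, the map
$$HC_n(K,\Gamma J)\to HC_n(H,J)\cong HC_n(H,M)$$
is bijective for $n\ge d$. Lemma 2.1, applied to $\Gamma J$, gives the spectral sequence. If $M$ is injective, take $J=M$. ∎

### Unbounded coefficients

From now on, assume (E) as well.

**Lemma 5.2.** *Let $Y$ be a complex of injective comodules with $H_q(Y)=0$ for $q\le s$. Then $H_q(\Gamma Y)=0$ for $q\le s-e$. In particular, $\Gamma$ preserves quasi-isomorphisms between complexes of injective comodules.*

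*Proof.* The sequence $Y_{s+1}\to Y_s\to\cdots$ is an injective resolution of $W=\ker\partial|_{Y_{s+1}}$. So $H_{s+1-i}(\Gamma Y)=R^i\Gamma W$ for $i\ge1$. For the last assertion, apply this to the cone, for all $s$. ∎

**Proposition 5.3.** *Let $X$ be any mixed aYD complex whose terms are injective comodules. Then $u^r=0$ on $HC_*(Q(X))$ whenever $2r\ge d+e-1$.*

*Proof.* Fix $n$ and put $m=n+e-1$. The subcomplex $(\cdots\to X_{m+1}\to\partial X_{m+1})$ is stable under $\beta$. Apply Lemma 2.2 to the quotient of $X$ by this subcomplex. We obtain a morphism $f:X\to J$, with $J$ as in Proposition 5.1, such that $H_q(f)$ is bijective for $q\le m$.

The cone $Y$ of $f$ is a complex of injective comodules with $H_q(Y)=0$ for $q\le m+1=n+e$. By Lemma 5.2, $H_q(\Gamma Y)=0$ for $q\le n$. Since $e\ge1$, Lemma 2.1 shows that the outer terms vanish in the exact sequence
$$HC_{n+1}(H,Y)\to HC_{n+1}(Q(Y))\to HC_n(K,\Gamma Y).$$
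As $Q(Y)$ is the cone of $Q(f)$, it follows that
$$f_*:HC_n(Q(X))\to HC_n(Q(J))$$
is injective.

Now let $\xi\in HC_{n+2r}(Q(X))$. Since $n+2r\ge m+d$, Proposition 5.1 gives $f_*\xi=0$. Hence $f_*(u^r\xi)=0$, and so $u^r\xi=0$. ∎

### Galois extensions

We use two results for Hopf algebras with bijective antipode.

* **[Sc, Theorem I].** A comodule algebra is a faithfully flat Galois extension, on either side, if and only if it is an injective comodule and $\mathrm{can}$ is onto.
* **[Do].** If a comodule algebra $A$ is an injective comodule, so is every relative $(A,H)$-Hopf module. The version for left $A$-modules follows by passing to $A^{\mathrm{op}}$ and $H^{\mathrm{op}}$.

Let $B\subset A$ be a faithfully flat $H$-Galois extension.

**Lemma 5.4.** *Each $X(A)_q$ is an injective comodule, and $B\subset A_K$ is a faithfully flat $K$-Galois extension.*

*Proof.* For any comodule $W$, the bijection $h\otimes w\mapsto w_0\otimes hw_1$ identifies the diagonal comodule $H\otimes W$ with a cofree one. Since $A$ is injective, so is $A\otimes(A/k)^{\otimes q}$.

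The map $h\otimes y\mapsto h_2\otimes h_3yS(h_1)$ identifies $TH$ with the cofree comodule $H\otimes H$. Its inverse is $h\otimes y\mapsto h_2\otimes S(h_3)yh_1$. Hence $T$ preserves injective comodules, which proves the first assertion.

The second assertion is standard, and we include a proof. The $K$-comodule $A_K=\Gamma A$ is injective, since $\Gamma H=K$. By flatness, $\mathrm{can}$ restricts to a bijection $A\otimes_BA_K\to A\otimes K$.

Let $H$ coact on $A\otimes A_K$ through the first factor, and on $A\otimes K$ by $a\otimes y\mapsto a_0\otimes y_2\otimes a_1S(y_1)$. The surjection $A\otimes A_K\to A\otimes K$ is then left $A$-linear and colinear. Its kernel is a Hopf module, so the surjection splits as a comodule map. Applying $\Gamma$ shows that $A_K\otimes A_K\to A_K\otimes K$ is onto. Schneider's theorem completes the proof. ∎

**Proof of Theorem 2(b).** Let $X(A_K)$ be the complex of §3 formed over $K$. It is a mixed aYD subcomplex of $\Gamma X(A)$. Consider
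$$C(B,A_K)\xrightarrow{\ j\ }X(A_K)\hookrightarrow\Gamma X(A).$$
The first map is a quasi-isomorphism, by Lemmas 3.2 and 5.4. The composite is $\Gamma$ applied to $C(B,A)\to X(A)$, which is a quasi-isomorphism between complexes of injective comodules. By Lemma 5.2, the composite is a quasi-isomorphism. Hence so is the inclusion.

Naturality in Lemma 3.1 now gives an isomorphism
$$HC_*(A:A_K)\cong HC_*\bigl(Q(X(A))\bigr)$$
that commutes with $u$. Proposition 5.3 applies with $r=\lfloor(d+e)/2\rfloor$.

Finally, an inverse system with nilpotent transition map has zero $\varprojlim$ and $\varprojlim^1$. The Milnor sequence for periodic homology [Lo, §5.1] therefore gives $HP_*(A:A_K)=0$. ∎

## 6. Examples and sharpness

Suppose $K=kG$. By Radford's biproduct decomposition, $L=\operatorname{gr}H=\mathcal D\#kG$ for a connected graded braided Hopf algebra $\mathcal D$.

**Lemma 6.1.** *Suppose $\mathcal D$ has finite-dimensional components, and let $\mathcal D^*$ be its graded dual algebra. Then (D) holds for $d\ge\operatorname{gldim}\mathcal D+\operatorname{hd}_kG$, and (E) holds for $e\ge\operatorname{gldim}\mathcal D^*$.*

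*Proof.* The first claim follows from the spectral sequence
$$H_p\bigl(G,\operatorname{Tor}^{\mathcal D}_q(k,-)\bigr)\Longrightarrow\operatorname{Tor}^L_{p+q}(k,-).$$

For the second, $R^q\Gamma M$ is computed by the cobar complex $M\otimes H^{\otimes\bullet}\otimes K$. With the filtration of §5, its associated graded complex computes $\operatorname{Cotor}_L(\operatorname{gr}M,K)$.

The coalgebra $L$ is cofree over its quotient $L/K^+L\cong\mathcal D^{\mathrm{cop}}$, with coinvariants $K$. So these groups equal $\operatorname{Cotor}_{\mathcal D^{\mathrm{cop}}}(\operatorname{gr}M,k)$. Every comodule over this connected coalgebra is a union of iterated extensions of $k$. Also, $\operatorname{Cotor}^q_{\mathcal D^{\mathrm{cop}}}(k,k)$ is the graded dual of $\operatorname{Tor}^{\mathcal D^*}_q(k,k)$. The groups therefore vanish for $q>e$. ∎

In characteristic zero, this gives the following examples.

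1. **Enveloping algebras.** Let $H=U(\mathfrak g)\#kG$, with $\dim\mathfrak g=N\geq 1$ and $\operatorname{hd}_kG<\infty$. Then $\mathcal D=\operatorname{Sym}\mathfrak g$, so we may take $d=N+\operatorname{hd}_kG$ and $e=N$.

2. **Connected Hopf algebras.** Let $H$ be connected of finite Gelfand–Kirillov dimension $N\geq1$, with $k$ algebraically closed. Then $\operatorname{gr}H$ is the coordinate ring of an $N$-dimensional unipotent group [Zh], so $d=e=N$ works. Every faithfully flat $H$-Galois extension satisfies $HP_*(A)\cong HP_*(B)$.

3. **Quantum groups.** Let $H=U_q(\mathfrak g)$, with $\mathfrak g$ semisimple of rank $\ell$ and $q$ transcendental over $\mathbb Q$. Then $\mathcal D$ and $\mathcal D^*$ are Nichols algebras of finite Cartan type [AS]. They have finite global dimension, by the PBW degeneration to a quantum affine space [DK]. Hence, for every module algebra $B$,
$$HP_*\bigl(B\#U_q(\mathfrak g)\bigr)\cong HP_*(B\rtimes\mathbb Z^\ell).$$

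**Proof of Corollary 3(a).** Apply Theorem 2(b) with $K=k$ and $d=e=N$.

For sharpness, let the abelian Lie algebra $k^N$ act on $B=k[y_1,\dots,y_N]$ by partial derivatives. Then $A=B\#U(k^N)$ is the Weyl algebra, and $HH_n(A)=0$ for $n<2N$ [Wo]. So the connecting map $HC_{2N-1}(A:B)\to HC_{2N-2}(B)$ is onto. Since $B$ is augmented, $u^{N-1}:HC_{2N-2}(B)\to HC_0(B)$ is nonzero. Hence $u^{N-1}\neq0$ on $HC_*(A:B)$. ∎

**Proof of Corollary 3(b).** Let $B=U(\mathfrak g)^*$ be the convolution algebra, with action $(h\cdot f)(h')=f(h'h)$. It is commutative and local, with augmentation $f\mapsto f(1)$. In particular, $HP_0(B)\ne0$. Put $A=B\#U(\mathfrak g)$. By Theorem 1, it suffices to prove that $H_*(B,A)=0$.

Fix $n$. Choose linearly independent $\xi_1,\dots,\xi_n\in\mathfrak g$, and $y_i\in B$ with $y_i(\xi_j)=\delta_{ij}$. The matrix $(\xi_j\cdot y_i)$ is the identity modulo the maximal ideal, so it is invertible.

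Let $z_i\in B\otimes B$ be the element that acts on bimodules by $a\mapsto ay_i-y_ia$. On $A$, it lowers the PBW filtration by one. On $\operatorname{gr}A=\operatorname{Sym}_B(B\otimes\mathfrak g)$, it induces the $B$-linear derivation with $\xi\mapsto\xi\cdot y_i$. Invertibility of the matrix gives a decomposition
$$B\otimes\mathfrak g=Bx_1\oplus\dots\oplus Bx_n\oplus P$$
in which these derivations become $\partial/\partial x_i$ on $\operatorname{Sym}_B(P)[x_1,\dots,x_n]$.

In characteristic zero, their Koszul complex has homology only in degree $n$. By the filtration, the Koszul complex $\operatorname{Kos}(z;A)$ has no homology below degree $n$.

Let $P_\bullet\to B$ be a projective resolution over the commutative ring $B\otimes B$. Then $P_\bullet\otimes_{B\otimes B}\operatorname{Kos}(z;A)$ also has no homology below degree $n$. Suppose that $s$ is the least index with $H_s(B,A)\ne0$. The homology of this complex in degree $s$ is
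$$H_s(B,A)\big/(z_1,\dots,z_n)H_s(B,A)=H_s(B,A),$$
because the $z_i$ annihilate $B$. Hence $s\ge n$. Since $n$ was arbitrary, no such $s$ exists. ∎

In particular, (E) cannot be omitted from Theorem 2(b). The enveloping algebra of the free Lie algebra on two generators, filtered by word length, satisfies (D) with $d=1$, and Corollary 3(b) applies to it.

## 7. Proof of Theorem 4

We use the conventions $\mathcal R\Delta(h)=\Delta^{\mathrm{op}}(h)\mathcal R$ and $(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23}$. The second identity, together with $(\varepsilon\otimes\mathrm{id})\mathcal R=1$, shows that $\rho$ is a coaction on every $K$-module. The first gives
$$h_2\mathcal R^2m\otimes h_3\mathcal R^1xS(h_1)=\mathcal R^2h_3m\otimes\mathcal R^1x\,S^2(h_2)S(h_1)=\rho(hm).$$
Thus $M_x$ is aYD for every $K$-module $M$, and $\sigma$ is the action of $v$. Since $\sigma$ is $K$-linear on $M=K$, the element $v$ is central. Clearly $\varepsilon(v)=1$.

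By [JS, Proposition 5.1], whose proof does not use the characteristic, flatness gives
$$HC_*(H,H\otimes_KM_x)\cong HC_*(K,M_x).$$
We compute the right side using Shamash's construction [Sa].

The complex $P=\bar Z(K,K_x)$ is a projective resolution of the right $K$-module $k$, and $\bar Z(K,M_x)=P\otimes_KM$. On $P$, the operator $\mathsf B$ is $K$-linear, with $\mathsf B^2=0$ and $\mathsf{bB}+\mathsf{Bb}=1-v$. Letting $\eta$ act as $\mathsf B$ makes $P$ a dg $\Lambda$-module quasi-isomorphic to $k$.

Put $P'=P\oplus\eta P$. Extend $\mathsf b$ and $\mathsf B$ so that they anticommute with $\eta$, and set $\partial(y+\eta y')=y'(1-v)$. Then $\mathsf B-\eta$ anticommutes with $\mathsf b+\partial$. The sequence
$$\cdots\xrightarrow{\ \mathsf B-\eta\ }P'\xrightarrow{\ \mathsf B-\eta\ }P'\xrightarrow{\ y+\eta y'\,\mapsto\, y+\mathsf By'\ }P\to0$$
is exact, since every kernel and image in $P'$ equals $\{\mathsf By-\eta y:y\in P\}$.

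Consequently
$$\widetilde P=\bigoplus_{i\ge0}u^{-i}P',\qquad\text{with differential }\ \mathsf b+\partial+u(\mathsf B-\eta),$$
is a dg $\Lambda$-module quasi-isomorphic to $k$. It is bounded below and projective as a graded $\Lambda$-module, so it computes $\operatorname{Tor}^\Lambda(k,-)$. Both $\eta$ and $1-v$ kill $M$, so
$$\widetilde P\otimes_\Lambda M=\Bigl(\bigoplus_{i\geq0}u^{-i}\bar Z(K,M_x),\ \mathsf b+u\mathsf B\Bigr).$$
This proves the general formula.

If $1-v$ is not a zero divisor, then $\Lambda\to\bar K$ is a quasi-isomorphism. This gives the first special case.

Suppose $v^n=1$ with $n$ invertible in $k$. The central idempotent $n^{-1}\sum_{i=0}^{n-1}v^i$ acts as the identity on $k$ and on $M$. It cuts out the factor $\bar K\otimes k[\eta]/(\eta^2)$ of $\Lambda$, which has zero differential. The Künneth formula gives the second special case. ∎

To recover [JS, Theorem 5.11], take $\mathcal R=1\otimes1$, so that $v=x$, and sum over $x$. If $K$ is pointed and $x$ has infinite order, then $1-x$ is not a zero divisor, as shown in the proof of [JS, Proposition 5.8].
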